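\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{{\varepsilon}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}{\rm ar}\,}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\indiq}{{\mathbf 1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{On the estimation of entropy in arbitrary linear families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an unknown density in a known linear space of dimension $D$, for example a mixture of
$D$ arbitrary densities. From $N$ observations, we build an entropy estimator that differs from the
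oracle $-N^{-1}\sum_i\log f(X_i)$ by at most $CD/(N\log D)$ in $L^2$. The constant is universal:
nothing is assumed about the sample space, or about the regularity, zeros and tails of $f$.
The bound is optimal. It extends to all linear families the sample size $D/\log D$ known for finite
alphabets, and gives a central limit theorem with confidence intervals when $D=o(\sqrt N\log N)$.
We prove a similar result for the total variation distance.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The setting}

Let $(\cX,\mu)$ be a $\sigma$-finite measure space, let $D\geq2$, and let $V$ be a known linear
subspace of $L^1(\mu)$ of dimension at most $D$. We write $\int g$ for $\int_\cX g\,\dd\mu$, and
$\|Y\|_p=\E[|Y|^p]^{1/p}$ for a random variable $Y$. We observe an i.i.d. sample $X_1,\dots,X_N$ from
an unknown probability density $f\in V$ and want to estimate $H(f)=-\int f\log f$. If $f$ could be
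evaluated, one would use the oracle
\begin{equation}\label{oracle}
H_N^*=-\frac1N\sum_{i=1}^N\log f(X_i).
\end{equation}
When $\int f\log^2f<\infty$, it has mean $H(f)$ and variance $\sigma^2(f)/N$, where
$\sigma^2(f)=\Var\log f(X_1)$. We determine, in terms of $D$ and $N$ only, how close to $H_N^*$ an
estimator can be.

\subsection{Heuristics}

Every weight $w>0$ gives a kernel $K_w$, that of the orthogonal projection of $L^2(\mu/w)$ onto $V$,
and $N^{-1}\sum_iK_w(x,X_i)$ is an unbiased estimator of $f(x)$. Powers of $f(x)$ are then estimated
without bias by $U$-statistics.

\vip

If $f\lesssim w$, we expect to locate $f(x)$ within $s(x)=(\delta v_w(x))^{1/2}$, where
$v_w(x)=w(x)K_w(x,x)$ and $\delta\simeq(\log D)/N$. On the nonnegative part of such an interval, a
polynomial of degree $k\simeq\log D$ approximates $t\log t$ with an error $s^2/(k^2(f+s))$. Now
$\int v_w/w$ is the trace of the projection, which is at most $D$. So if $w\simeq f+s$, the total bias
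is about $\delta D/k^2\simeq D/(N\log D)$.

\vip

There are two difficulties. First, the relation $w\simeq f+s$ is implicit and involves $f$, which cannot
be estimated consistently when $N\ll D$. We solve it approximately by decreasing $\delta$ step by step,
using only an upper bound for $f$ at each step. Second, the kernels $K_w(x,\cdot)$ change sign and
are not local, so that our estimators at different points are all dependent. Their correlations
will be controlled by Bessel's inequality.

\subsection{Motivation}

Delattre and Fournier \cite{df} built root $N$ confidence intervals for the entropy in every dimension,
starting from the estimator of Kozachenko and Leonenko \cite{kl}. Their assumptions involve the
dimension of the sample space, the derivatives of $f$, its zeros and its tails, and they suspected
several of them to be technical. On a finite alphabet, by contrast, a single number governs the
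problem. One may ask which quantity plays the role of the size of the alphabet on a general sample
space. Our answer is the linear dimension of the model.

\subsection{Available results}

On an alphabet of size $D$, Valiant and Valiant \cite{vv,vv2} discovered that about $D/\log D$
observations are necessary and sufficient to estimate the entropy or the total variation distance,
whereas about $D$ are needed to estimate the law. The minimax rate for the entropy,
$D/(N\log D)+(\log D)/\sqrt N$, is due to Wu and Yang \cite{wy} and to Jiao, Venkat, Han and Weissman
\cite{jvhw}. For the total variation, see Jiao, Han and Weissman \cite{jhw}. Paninski \cite{p} proved a
central limit theorem for the plug-in estimator when $D=o(\sqrt N)$.

\vip

On $\rd$, the theory rests on smoothness. Berrett, Samworth and Yuan \cite{bsy} improved \cite{df} by
reaching the variance $\sigma^2(f)$, which is the nonparametric bound of Levit \cite{l}. They assume
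that the derivatives of $f$ are small where $f$ is small. Han, Jiao, Weissman and Wu \cite{hjww} found
the minimax rates over Lipschitz balls of smoothness at most $2$, and Zhao and Lai \cite{zl} studied
twice differentiable densities under tail conditions.

\vip

For mixtures of $D$ arbitrary densities, Compton, Lugosi, Mourtada, Qian and Zhivotovskiy \cite{clmqz}
recently showed that $f$ can be estimated in Kullback-Leibler divergence at the optimal rate $D/N$.
Substituting such an estimator for $f$ in \eqref{oracle}, on fresh observations, leaves a bias of
that same order.

\subsection{Raw results}

Unless otherwise stated, $c$ and $C$ are positive universal constants. Here is our main result.

\begin{thm}\label{th1}
For all $N\geq1$, there is an estimator $H_N$, depending only on $\mu$, $V$, $D$ and the sample, such
that for every density $f\in V$,
$$
\|H_N-H_N^*\|_2\leq C\frac{D}{N\log D}.
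$$
\end{thm}

The estimator is defined in \eqref{hn} below. No integrability of $\log f$ is required. The bound is
sharp as soon as $V$ contains of the order of $D$ densities with disjoint supports.

\begin{prop}\label{low}
There is a universal $m_0$ such that, if $m\geq m_0$, $N\geq m/\log m$ and $V$ contains $m+1$ mutually
singular densities, then any estimator $\hat H$ satisfies
$\sup_{f}\|\hat H-H_N^*\|_2\geq c\,m/(N\log m)$, the supremum being over the densities of $V$.
\end{prop}

The method applies to distances as well.

\begin{thm}\label{th2}
Let $\Phi:\cX\times[0,\infty)^2\to\rr$ be measurable, with $\Phi(x,0,0)=0$, and $1$-Lipschitz in each of
its last two variables. For all $N\geq1$, there is an estimator $F_N$ such that, given independent
$N$-samples from any two densities $f,f'\in V$,
$$
\Big\|F_N-\int\Phi(x,f(x),f'(x))\,\mu(\dd x)\Big\|_2\leq C\sqrt{\frac{D}{N\log D}}.
$$
\end{thm}

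For $\int|f-f'|$, this is the minimax rate on an alphabet of size $D$ when $N\geq cD/\log D$ and
$\log N\leq C\log D$, see \cite{jhw}. Our construction also estimates $\sigma(f)$.

\begin{prop}\label{var}
Let $S_N^*$ be the empirical standard deviation of $\log f(X_1),\dots,\log f(X_N)$. There is an
estimator $S_N$ such that $\E[(S_N-S_N^*)^2]\leq CN^{-1}D\log D$ for every density $f\in V$.
\end{prop}

If $f$ is only close to $V$, the linear dimension still controls the error, up to logarithmic factors.
This is much easier, and follows from a classical coding argument, see Yang and Barron \cite{yb}.

\begin{prop}\label{app}
Let $\nu>0$ be a known density, let $a\in(0,1]$, $A\geq1$ and $N\geq2$. There is an estimator
$\tilde H_N$ such that for every density $f$ on $\cX$ with $\int f^{1+a}\nu^{-a}\leq A$,
$$
\|\tilde H_N-H_N^*\|_1\leq C_{a,A}\Big(\inf_{g\in V}\int|f-g|+\frac DN\Big)\log N.
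$$
\end{prop}

\subsection{Corollaries}

\begin{cor}\label{c1}
(i) For every density $f\in V$ such that $\int f\log^2f<\infty$,
$$
\|H_N-H(f)\|_2\leq\frac{\sigma(f)}{\sqrt N}+C\frac{D}{N\log D}.
$$

(ii) Let $\cX$, $\mu$, $V$, $D$ and $f\in V$ depend on $N$, with $D=o(\sqrt N\log N)$. Assume that
$1/\sigma(f)$ and $\|\log f(X_1)+H(f)\|_3/\sigma(f)$ remain bounded. Then
$\sqrt N(H_N-H(f))/S_N\to\cN(0,1)$ in law.

\vip

(iii) If $(\cX,\mu)$ is a product of two spaces and $f\in V$ has marginals $f_1,f_2$, then the mutual
information can be estimated with the bound of (i), where $\sigma^2(f)$ is replaced by the variance
of $\log(f/(f_1\otimes f_2))(X_1)$.
\end{cor}

By Proposition \ref{low}, the condition $D=o(\sqrt N\log N)$ is also necessary for an approximation of
$H_N^*$ within $o(N^{-1/2})$ in $L^2$, uniformly in $V$ and $f$.

\vip

We now return to smooth densities on $\rd$. For $\beta,q>0$, let $\cF$ be the set of densities whose
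$\beta$-H\"older norm and moment of order $q$ are at most $A$, where $A$ is large enough. Put
$$
\kappa=\frac{\beta}{\beta+d}\cdot\frac{q}{q+d}.
$$

\begin{cor}\label{c2}
Here the constants depend on $d,\beta,q,A$, and on $\e$ in (ii).

(i) There is an estimator such that $\sup_{f\in\cF}\|\tilde H_N-H_N^*\|_1\leq CN^{-\kappa}\log N$ for $N\geq 2$.

(ii) For all $\e>0$ and $N$ large, any estimator satisfies
$\sup_{f\in\cF}\|\hat H-H(f)\|_1\geq cN^{-\kappa-\e}$.
\end{cor}

Thus $\sqrt N(\tilde H_N-H(f))\to\cN(0,\sigma^2(f))$ if $\kappa>1/2$, and there is no root $N$
estimator on $\cF$ if $\kappa<1/2$. This bears on two restrictions discussed in \cite{df}. Zeros can be
allowed in every dimension, whereas a moment of order larger than $d$ is needed, in the minimax sense,
on every H\"older ball.

\subsection{Examples}\label{ex}

(a) Theorems \ref{th1} and \ref{th2} apply to $f=\sum_{j=1}^Dp_jg_j$, with unknown proportions $p_j$ and
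any known densities $g_j$, however they overlap. If $g_j=\cN(z_j,I_d)$ on $\rd$, then $H(f)$ is
estimated within $\e$ from $C[D/(\e\log D)+(d+\log^2D)/\e^2]$ observations, for all
$z_1,\dots,z_D$. Up to a known constant, $H(f)$ is then the information carried by a Gaussian channel
with codebook $(z_j)$, and only the outputs are observed.

\vip

\noindent (b) They apply to splines, to trigonometric polynomials, and to polynomials multiplied by a
known function, on any domain. Proposition \ref{low} shows that Theorem \ref{th1} is sharp for splines
of fixed degree on an interval.

\vip

\noindent (c) Linearity matters. On $\{0,1\}^D$, consider the uniform law and the uniform laws on the
hyperplanes $\{x:z\cdot x=0 \bmod 2\}$, $z\neq0$. This family is described by $D$ bits, but $D-2$
observations do not suffice to estimate the entropy within $1/3$ with probability $2/3$.

\subsection{Comparison with previous results}

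For finite alphabets, we recover the upper bounds of \cite{wy,jvhw}, with the exact first order term
$\sigma(f)/\sqrt N$, and Corollary \ref{c1}-(ii) goes beyond the range of \cite{p}. The proofs of
\cite{vv,wy,jvhw,jhw} use one count per symbol, and those of \cite{hjww} use nonnegative local
kernels. A general linear space offers neither. To our knowledge, no bound $o(D/N)$ was available
for arbitrary mixtures.

\vip

Several of our tools are borrowed. The unbiased estimation of a polynomial approximation comes from
\cite{lns,cl,wy,jvhw}. It is combined with data-dependent intervals in \cite{jhw} and with kernel
$U$-statistics in \cite{hjww}. Lemma \ref{lift} is a variant of the change of density of Lewis
\cite{lewis}. It is proved by an iteration like that of Cohen and Peng \cite{cp}, and is close to the
reweighting of Cohen et al. \cite{clmmps}, who also refine leverage scores in stages. Exchanging two
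halves of the sample is a standard device, see Schick \cite{s}. What we believe to be new is the
localization of Section \ref{loc}, and its use, with Lemma \ref{ustat}, to remove all structure from $V$.

\vip

The gain of a factor $\log D$ is proved only when $f\in V$, and we do not know whether it persists in
the setting of Proposition \ref{app}. Within a given $V$, the best asymptotic variance may be smaller
than $\sigma^2(f)$. Our constants are large, and we do not study the cost of computing the integrals
involved.

\subsection{Plan of the paper}

Section \ref{pre} introduces the weights. In Section \ref{loc}, we build a random band around $f$.
Section \ref{vv} bounds the variance of the $U$-statistics, and Section \ref{pol} provides the
polynomials. Theorems \ref{th1} and \ref{th2} and Proposition \ref{var} are proved in Section
\ref{bias}, and Propositions \ref{low} and \ref{app} in Section \ref{comp}. Section \ref{cc} deals with
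the corollaries and examples.

\subsection{Notation}

Let $\varphi$ be a column vector of real measurable functions forming a basis of $V$. We identify
the elements of $V$ with linear combinations of these functions, and we remove from $\cX$ the set
$\{\varphi=0\}$. Euclidean norms of vectors and tensors are denoted by $|\cdot|$. We put
$$
k=2+\lfloor(\log D)/20\rfloor\quad\hbox{and}\quad L=L_0\log D,
$$
where the universal constant $L_0$ is so large that $L\geq\max\{128k,72\log D,24C_1\}$ for all $D\geq2$,
with $C_1$ as in Lemma \ref{conc}. Both $k$ and $L$ are of order $\log D$, and $625^k\leq CD^{1/3}$.

\section{Preliminaries}\label{pre}

A {\it weight} is a measurable function $w$ such that $w/|\varphi|$ is bounded above and below by
positive numbers, which may depend on $w$. For a weight $w$, we set
$$
G_w=\int\frac{\varphi\varphi^T}{w},\quad\psi_w=G_w^{-1/2}\varphi,\quad
v_w=|\psi_w|^2,\quad K_w(x,y)=\frac{\psi_w(x)\cdot\psi_w(y)}{w(y)}.
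$$
The coordinates of $\psi_w$ form an orthonormal basis of $V$ in $L^2(\mu/w)$. Hence
\begin{equation}\label{trace}
\int\frac{v_w}w\leq D\quad\hbox{and}\quad\E[K_w(x,X_1)]=f(x).
\end{equation}
Also, $\sqrt{v_w}$ is a weight, and $v_w=\varphi^TG_w^{-1}\varphi$ is nondecreasing in $w$.
For $\delta>0$, we say that $w$ is {\it $\delta$-regular} if $\delta v_w\leq w^2$ everywhere.

\begin{lem}\label{lift}
For any weight $a$ and any $\delta>0$, there is a $\delta$-regular weight $w=\Lambda_\delta(a)$ such that
$w\geq a$ and $\int(w-a)\leq\delta D$.
\end{lem}

\begin{proof}
Set $a_0=a$ and $a_{i+1}=a\lor\sqrt{\delta v_{a_i}}$. This sequence of weights is nondecreasing, by
induction. By \eqref{trace} and the Cauchy-Schwarz inequality,
$\int a_{i+1}\leq\int a+(\delta D\int a_{i+1})^{1/2}$. The limit $w$ is thus integrable, and so finite
a.e. By dominated convergence, $G_{a_i}$ tends to $\int\varphi\varphi^T/w$, which is positive definite.
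Consequently $w=a\lor\sqrt{\delta v_w}$ everywhere, and $w$ is a $\delta$-regular weight. On $\{w>a\}$, we
have $w=\delta v_w/w$, whence $\int(w-a)\leq\delta D$.
\end{proof}

This explicit construction preserves measurability with respect to the sample. We next record some
elementary inequalities. For $a,t\geq0$, let $M(a,t)=\min\{t,t^2/a\}$, with $M(0,t)=t$.

\begin{lem}\label{elem}
Let $a,b,t\geq0$, with $b>0$ in (ii) and (iii).

(i) $(\sqrt a-\sqrt b)^2\leq M(a,|a-b|)\leq9(\sqrt a-\sqrt b)^2$.

(ii) $M(a,t)\leq16t^2/b+(\sqrt a-\sqrt b)^2/16$.

(iii) Both $a\log(a/b)-a+b$ and $a\log^2(a/b)$ belong to $[0,(a-b)^2/b]$.
\end{lem}

\begin{proof}
For (i), write $|a-b|=|\sqrt a-\sqrt b|(\sqrt a+\sqrt b)$. The last factor is at least
$\sqrt a\lor|\sqrt a-\sqrt b|$ and at most three times this maximum. Point (ii) is clear if $b\leq4a$.
Otherwise, use $t\leq16t^2/b+b/64$ and $b\leq4(\sqrt a-\sqrt b)^2$. Point (iii) follows from
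$1-1/y\leq\log y\leq y-1$ and $|\log y|\leq|y-1|/\sqrt y$.
\end{proof}

The quality of a weight will be measured by
$$
Z(w)=\int(\sqrt w-\sqrt f)^2\quad\hbox{and}\quad\ex(w)=\int(f-2w)_+.
$$
We have $\ex(w)\leq12Z(w)$, because $(1-2^{-1/2})^2\geq1/12$.

\begin{lem}\label{conc}
Let $w$ be a deterministic $\delta$-regular weight and let $n\geq1/\delta$. Put $s=\sqrt{\delta v_w}$,
$$
\xi_i=\frac{\psi_w(X_i)}{w(X_i)},\quad\hat f=\frac1n\sum_{i=1}^nK_w(\cdot,X_i),\quad
\Delta=\hat f-f,\quad Q=\int\frac{\Delta^2}w.
$$

(i) We have $\|Q\|_4\leq C_1(\delta D+Z(w))/(n\delta)$ for a universal constant $C_1$.

(ii) If $\ex(w)\leq\delta$, the covariance matrix of $\xi_1$ is at most $3I$, and for all $x\in\cX$ and $t\geq1$,
$$
\Pr(|\Delta(x)|>ts(x))\leq2e^{-n\delta t/8}.
$$
\end{lem}

\begin{proof}
Regularity gives $|\xi_1|^2\leq1/\delta$. Since $f\leq2w+(f-2w)_+$, we get, for any unit vector $z$,
\begin{equation}\label{mom}
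\E[(z\cdot\xi_1)^2]\leq2+\ex(w)/\delta\quad\hbox{and}\quad\E[|\xi_1|^2]\leq2D+\ex(w)/\delta.
\end{equation}
By orthonormality, $Q=|n^{-1}\sum_i\bar\xi_i|^2$, where $\bar\xi_i=\xi_i-\E[\xi_i]$. The vector-valued
Rosenthal inequality \cite[Theorem 6.20]{lt} states that
$\|\sum_i\bar\xi_i\|_8\leq C(\|\sum_i\bar\xi_i\|_1+\|\max_i|\bar\xi_i|\|_8)$. Thus
$$
\|Q\|_4\leq C\Big(\frac{2D+\ex(w)/\delta}n+\frac1{n^2\delta}\Big),
$$
which implies (i). If $\ex(w)\leq\delta$, the bound on the covariance follows from \eqref{mom}. The
variables $K_w(x,X_i)-f(x)=\psi_w(x)\cdot\bar\xi_i$ then have variance at most $3s^2(x)/\delta$, and are
bounded by $2s(x)/\delta$. Bernstein's inequality bounds the probability in (ii) by
$2\exp(-n\delta t^2/(6+4t/3))$, which is enough since $t\geq1$.
\end{proof}

\section{Localization of the density}\label{loc}

In this section, $n\geq1$ and $\delta=L/n$. We first find a weight that almost dominates $f/2$ and is
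not much larger than necessary. Note that $\delta D$ may be large.

\begin{prop}\label{pilot}
From $n$ observations, one can build a $\delta$-regular weight $w$ such that
$$
\|Z(w)\|_4\leq C\delta D\quad\hbox{and}\quad\Pr(\ex(w)>\delta)\leq CD^{-8}.
$$
\end{prop}

\begin{proof}
{\it Step 1.} Let $\delta_j=4^j\delta$, let $J=\min\{j\geq0:\delta_j\geq1\}$, and put
$n_j=\lfloor2^{-j}n\rfloor$ for $1\leq j\leq J$. For such $j$, we have $4^j<4n/L\leq n$. Hence
$n_j\geq2^{-j-1}n$ and $L_j:=n_j\delta_j\geq2^{j-1}L$. Also, $\sum_jn_j\leq n$.

Start from $w_J=\Lambda_{\delta_J}(|\varphi|/\int|\varphi|)$. Given $w_j$ with $j\geq1$, take $n_j$ fresh
observations, define $s_j,\hat f_j,\Delta_j,Q_j$ as in Lemma \ref{conc} from $w_j,\delta_j,n_j$, and set
$$
a_j=\hat f_j\lor s_j\quad\hbox{and}\quad w_{j-1}=\Lambda_{\delta_{j-1}}(a_j).
$$
Finally, let $w=w_0$. We write $Z_j=Z(w_j)$. At the start, $Z_J\leq2+\delta_JD\leq2\delta_JD$ and
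$\ex(w_J)\leq1\leq\delta_J$.

\vip

{\it Step 2.} Since $|a_j-f|\leq|\Delta_j|\lor s_j$ and $\int s_j^2/w_j\leq\delta_jD$, Lemma
\ref{elem}-(i)-(ii) gives $Z(a_j)\leq16(Q_j+\delta_jD)+Z_j/16$. By Lemma \ref{lift},
$$
Z_{j-1}\leq2Z(a_j)+2\int(w_{j-1}-a_j)\leq32Q_j+33\delta_jD+Z_j/8.
$$
Lemma \ref{conc}-(i), applied conditionally on $w_j$, gives
$\|Q_j\|_4\leq C_1(\delta_jD+\|Z_j\|_4)/L$. Enlarging the universal constant $L_0$ once and for all, we
have $32C_1/L\leq1/24$, so that $\|Z_{j-1}\|_4\leq\|Z_j\|_4/6+34\delta_jD$. Thus
$y_j=\|Z_j\|_4/(\delta_jD)$ satisfies $y_{j-1}\leq2y_j/3+136$, whence $y_j\leq408$ for all $j$.

\vip

{\it Step 3.} If $f(x)>2a_j(x)$, then $t:=f(x)/(2s_j(x))>1$ and $|\Delta_j(x)|>ts_j(x)$. For $t\geq1$,
we have $t^2e^{-L_jt/8}\leq e^{-L_j/8}$, because $L_j\geq16$. On $\{\ex(w_j)\leq\delta_j\}$, Lemma
\ref{conc}-(ii) therefore gives, at each point,
$$
\E[(f-2a_j)_+\,|\,w_j]\leq2fe^{-L_jt/8}\indiq_{\{t>1\}}
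\leq8e^{-L_j/8}\frac{s_j^2}f\indiq_{\{f>2s_j\}}\leq8e^{-L_j/8}M(f,s_j).
$$
Now $w_{j-1}\geq a_j$, and $\E[\int M(f,s_j)]\leq C\delta_jD$ by Lemma \ref{elem}-(ii) and Step 2. By
Markov's inequality,
$$
\Pr\big(\ex(w_j)\leq\delta_j,\ \ex(w_{j-1})>\delta_{j-1}\big)\leq CDe^{-L_j/8}.
$$
Summing over $j$, we find $\Pr(\ex(w)>\delta)\leq CDe^{-L/8}\leq CD^{-8}$.
\end{proof}

With this weight $w$ and a second block of $n$ observations, define $s,\hat f,\Delta,Q$ as in Lemma
\ref{conc}. Our band around $f$ is $[u-\ell,u+\ell]$, where
\begin{equation}\label{band}
\ell=s+|\hat f-w|\quad\hbox{and}\quad u=w\lor\ell.
\end{equation}
These are weights, with $s\leq\ell\leq u$ and $w\leq u$. For the analysis, we introduce the event
$\Omega=\{\ex(w)\leq\delta\}$ and the functions
$$
\theta=\frac{s^2}w+(\sqrt w-\sqrt f)^2,\quad\zeta=1\lor\frac{|\Delta|}s,\quad
W=(5\zeta)^{2k}\indiq_{\{\zeta>1\}}.
$$
We also put $\Theta=\int\theta$ and $\chi=\int(f-u)^2/u$. Only the first block enters $\Omega$ and $\theta$.

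\begin{lem}\label{bandl}
(i) We have $|f-u|\leq\zeta\ell$ and $\ell^2/u\leq C\zeta^2\theta$.

(ii) We have $\|\Theta\|_4+\|\chi\|_4\leq C\delta D$.

(iii) On $\Omega$, we have $\E[W^2(x)\,|\,w]\leq4D^{-4}$ for all $x$.
\end{lem}

\begin{proof}
First, $|f-w|\leq\ell+(|\Delta|-s)_+$. The same bound holds for $|f-u|$, since
$-\ell\leq f-u\leq f-w$ when $u=\ell$. As $(|\Delta|-s)_+=(\zeta-1)s\leq(\zeta-1)\ell$, we get
$|f-u|\leq\zeta\ell$. Next, $\ell\leq s+|\Delta|+|f-w|$ and $M(w,3t)\leq9M(w,t)$. By Lemma \ref{elem}-(i),
$$
\ell^2/u=M(w,\ell)\leq C(\theta+\Delta^2/w)\leq C\zeta^2\theta.
$$
This proves (i). Since $(f-u)^2/u\leq2\ell^2/u+2\Delta^2/w$, it also shows that $\chi\leq C(\Theta+Q)$.
But $\Theta\leq\delta D+Z(w)$, so (ii) follows from Proposition \ref{pilot} and Lemma \ref{conc}-(i).
Finally, $(5\zeta)^{4k}\leq e^{8k\zeta}\leq e^{L\zeta/16}$. Integrating the tail bound of Lemma
\ref{conc}-(ii), we obtain $\E[W^2\,|\,w]\leq4e^{-L/16}\leq4D^{-4}$ on $\Omega$.
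\end{proof}

\section{Variance}\label{vv}

Let $p$ be a polynomial of degree at most $k\leq n$. There is a unique symmetric function
$p[y_1,\dots,y_n]$, affine in each variable, such that $p[t,\dots,t]=p(t)$. Indeed, such functions are
combinations of elementary symmetric polynomials. By uniqueness, for {\it any} $t_0\in\rr$,
\begin{equation}\label{polar}
p[y_1,\dots,y_n]=\sum_{j=0}^k\frac{p^{(j)}(t_0)}{j!}\binom nj^{-1}
\sum_{S\subset\{1,\dots,n\},\,|S|=j}\ \prod_{r\in S}(y_r-t_0).
\end{equation}
For a polynomial in two variables, we apply this operation in each variable. We treat two samples at
once, a prime marking the objects attached to the second one.

\begin{lem}\label{ustat}
Let $(X_r)_{r\leq n}$ and $(X_r')_{r\leq n}$ be independent samples from $f,f'\in V$. Let $w,w'$ be
deterministic $\delta$-regular weights with $\ex(w)\leq\delta$ and $\ex'(w')\leq\delta$, and assume that
$k\leq n$ and $3k\leq n\delta$. For $x\in\cX$, consider
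$$
p_x(t,t')=\sum_{i,j=0}^kb_{ij}(x)(t-f(x))^i(t'-f'(x))^j,
$$
where $b_{ij}|\varphi|^{i+j}\in L^1(\mu)$. Then
$U=\int p_x[(K_w(x,X_r))_r;(K_{w'}(x,X_r'))_r]\,\mu(\dd x)$ has mean $\int b_{00}$, and
$$
\Var U\leq\delta\sum_{i\geq1,\,j\geq0}\int\big(b_{ij}s^{i-1}(s')^j\big)^2w
+\delta\sum_{j\geq1}\int\big(b_{0j}(s')^{j-1}\big)^2w'.
$$
If $p_x$ does not depend on $t'$, the second sample and $w'$ are not needed.
\end{lem}

\begin{proof}
We use \eqref{polar} at $(f(x),f'(x))$, recalling that $K_w(x,X_r)-f(x)=\psi_w(x)\cdot\bar\xi_r$. With the
tensors $A_{ij}=\int b_{ij}\,\psi_w^{\otimes i}\otimes\psi_{w'}^{\otimes j}$, this gives
$$
U=\sum_{i,j=0}^k\binom ni^{-1}\binom nj^{-1}\sum_{|S|=i,\,|S'|=j}
\Big\langle A_{ij},\bigotimes_{r\in S}\bar\xi_r\otimes\bigotimes_{r\in S'}\bar\xi'_r\Big\rangle.
$$
The terms with distinct $(S,S')$ are orthogonal in $L^2$, so that $\E[U]=A_{00}$. By Lemma
\ref{conc}-(ii) and independence, each scalar product has second moment at most $3^{i+j}|A_{ij}|^2$.
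Since $\binom ni\geq(n/k)^i$ and $3k/n\leq\delta$,
$$
\Var U\leq\sum_{(i,j)\neq(0,0)}\delta^{i+j}|A_{ij}|^2.
$$
Bessel's inequality in $L^2(\mu/w)$, applied to $hw$, reads $|\int h\psi_w|^2\leq\int h^2w$. For $i\geq1$,
we apply it with $h$ running over the coordinates of
$b_{ij}\psi_w^{\otimes(i-1)}\otimes\psi_{w'}^{\otimes j}$ and we sum. This yields
$|A_{ij}|^2\leq\int b_{ij}^2v_w^{i-1}v_{w'}^jw$. In the same way,
$|A_{0j}|^2\leq\int b_{0j}^2v_{w'}^{j-1}w'$ for $j\geq 1$. We conclude using $s^2=\delta v_w$ and
$(s')^2=\delta v_{w'}$.
\end{proof}

\section{Polynomial approximations}\label{pol}

\begin{lem}\label{coef}
Let $p$ be a polynomial of degree at most $k$, bounded in absolute value by $B$ on $[u-\ell,u+\ell]$. If
$|t-u|\leq\zeta\ell$ with $\zeta\geq1$, then $\ell^j|p^{(j)}(t)|/j!\leq B(5\zeta)^k$ for all $j\geq0$.
\end{lem}

\begin{proof}
Bernstein's lemma on ellipses \cite[Chapter 4]{dl} gives $|p(u+\ell z)|\leq B(2|z|+1)^k$ for all
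$z\in\mathbb C$. Apply Cauchy's formula on the circle of radius $1$ around $(t-u)/\ell$.
\end{proof}

The next construction follows a classical idea of Bernstein. Let $T_k$ be the Chebyshev polynomial.

\begin{lem}\label{ent}
Let $0<\ell\leq u$ and $F_u(t)=t\log(t/u)-t+u$. There is a polynomial $P_{u,\ell}$ of degree at most
$k$, measurable in $(u,\ell)$, such that for all $t\geq0$,
$$
|P_{u,\ell}(t)-F_u(t)|\leq\frac{8\ell^2}{k^2u}\Big|T_k\Big(\frac{t-u}\ell\Big)\Big|.
$$
In particular, $|P_{u,\ell}|\leq3\ell^2/u$ on $[u-\ell,u+\ell]$.
\end{lem}

\begin{proof}
Put $T(t)=T_k((t-u)/\ell)$ and, for $t\geq0$,
$$
P_{u,\ell}(t)=F_u(t)-\int_0^\infty\frac y{t+y}\,\frac{T(t)}{T(-y)}\,\dd y.
$$
All the derivatives of $T_k$ at $1$ are nonnegative. Since $k\geq2$, we deduce that for $z\geq0$,
$$
T_k(1+z)\geq1+k^2z+k^2(k^2-1)z^2/6\geq(1+k^2z)^2/8.
$$
The error bound follows, because
$$
\int_0^\infty\frac{\dd y}{|T(-y)|}=\ell\int_{u/\ell-1}^\infty\frac{\dd z}{T_k(1+z)}
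\leq\frac{8\ell}{k^2(1+k^2(u/\ell-1))}\leq\frac{8\ell^2}{k^2u}.
$$
Next, $\int_0^Yy(t+y)^{-1}\dd y=t\log t+Y-t\log Y+o(1)$ as $Y\to\infty$. Thus $P_{u,\ell}(t)$ is the limit of
$$
\int_0^Y\frac y{t+y}\Big(1-\frac{T(t)}{T(-y)}\Big)\dd y-Y+t\log(Y/u)-t+u.
$$
As $1-T(t)/T(-y)$ vanishes at $t=-y$, this is a polynomial in $t$ of degree at most $k$, and so is its
pointwise limit. The last claim follows from Lemma \ref{elem}-(iii).
\end{proof}

\begin{lem}\label{lip}
Let $0<\ell\leq u$ and $0<\ell'\leq u'$. Let $F:[0,\infty)^2\to\rr$ be $1$-Lipschitz in each variable, with
$F(u,u')=0$. There is a polynomial $p$ of degree at most $k$ in each variable such that, whenever
$|t-u|\leq\ell$ and $|t'-u'|\leq\ell'$,
\begin{gather*}
|p(t,t')|\leq\ell+\ell',\quad|p(t,t')-p(u,t')|\leq2\ell,\quad|p(t,t')-p(t,u')|\leq2\ell',\\
|p(t,t')-F(t,t')|\leq\frac Ck\Big(\ell\sqrt{t/u}+\ell'\sqrt{t'/u'}\Big)+\frac C{k^2}(\ell+\ell').
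\end{gather*}
\end{lem}

\begin{proof}
The Jackson kernel \cite[Chapter 7]{dl} is an even probability density on $[-\pi,\pi]$, which is a
trigonometric polynomial of degree at most $k$ and has second moment at most $C/k^2$. Let
$\omega,\omega'$ be independent with this density, and set
$$
p(u+\ell\cos\alpha,u'+\ell'\cos\alpha')=\E\big[F(u+\ell\cos(\alpha+\omega),u'+\ell'\cos(\alpha'+\omega'))\big].
$$
The right-hand side is an even trigonometric polynomial of degree at most $k$ in each of
$\alpha,\alpha'$. So $p$ is a well-defined polynomial, and the first three bounds are clear. For the last
one, use $|\cos(\alpha+\omega)-\cos\alpha|\leq|\omega\sin\alpha|+\omega^2/2$. Since $\ell\leq u$, we have
$\sin^2\alpha\leq2\min\{1,1+\cos\alpha\}\leq2t/u$ for $t=u+\ell\cos\alpha$.
\end{proof}

\section{Bias and conclusion}\label{bias}

Write $[y]_\tau$ for the projection of $y$ on $[-\tau,\tau]$. This map is $1$-Lipschitz and
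$|y-[y]_\tau|\leq y^2/\tau$. Hence, for any random variables $U,R$ and any event $\Omega$,
\begin{equation}\label{clip}
\|[U]_\tau-R\|_2\leq\|(U-R)\indiq_\Omega\|_2+2\tau\Pr(\Omega^c)^{1/2}+\|R\|_4^2/\tau.
\end{equation}

Let $n\geq k$ and $\delta=L/n$, and consider three blocks of $n$ observations. The first two provide
$w,u,\ell$ as in Section \ref{loc}. With the third one, denoted here by $(X_r)_{r\leq n}$, we set
\begin{equation}\label{rhat}
\hat R=[U]_{\delta D^2},\quad\hbox{where}\quad
U=\int P_{u(x),\ell(x)}[K_w(x,X_1),\dots,K_w(x,X_n)]\,\mu(\dd x).
\end{equation}
By \eqref{polar} with $t_0=0$, this is computed without knowing $f$.

\begin{lem}\label{key}
Let $R=\int(f\log(f/u)-f+u)$. Then $\|\hat R-R\|_2\leq C\delta D/k^2$.
\end{lem}

\begin{proof}
Let $b_j(x)=P^{(j)}_{u(x),\ell(x)}(f(x))/j!$. By Lemmas \ref{bandl}-(i), \ref{coef} and \ref{ent},
\begin{equation}\label{bj}
|b_j|\ell^j\leq3(5\zeta)^k\ell^2/u.
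\end{equation}
For each sample, $\zeta$ is a bounded function and $\ell$ is a weight, so $b_j|\varphi|^j$ is integrable.
On $\Omega$, we may thus apply Lemma \ref{ustat} conditionally on the first two blocks.

\vip

{\it Step 1.} The conditional mean of $U$ is $\int b_0$. Recall that $|T_k(z)|\leq1$ if $|z|\leq1$, and
$|T_k(z)|\leq(2|z|)^k$ otherwise. Lemmas \ref{ent} and \ref{bandl}-(i) give
$$
\Big|\int b_0-R\Big|\leq\frac C{k^2}\int\theta\,(1+W).
$$
We use Minkowski's inequality conditionally on the first block, and then Lemma \ref{bandl}-(ii)-(iii):
$$
\Big\|\Big(\int b_0-R\Big)\indiq_\Omega\Big\|_2\leq\frac C{k^2}\|\Theta\|_2\leq C\frac{\delta D}{k^2}.
$$

{\it Step 2.} Since $s\leq\ell$ and $w\leq u$, \eqref{bj} shows that for $j\geq1$,
$$
(b_js^{j-1})^2w\leq9(5\zeta)^{2k}\ell^2/u\leq C\theta\,\zeta^2(5\zeta)^{2k}\leq C\theta\,(25^k+W^2).
$$
By Lemmas \ref{ustat} and \ref{bandl},
$$
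\E\Big[\Big(U-\int b_0\Big)^2\indiq_\Omega\Big]\leq C\delta k25^k\E[\Theta]\leq C\delta^2D^{3/2}
\leq C\Big(\frac{\delta D}{k^2}\Big)^2.
$$

{\it Step 3.} By Lemma \ref{elem}-(iii), $0\leq R\leq\chi$, whence $\|R\|_4\leq C\delta D$. Also,
$\Pr(\Omega^c)\leq CD^{-8}$. With $\tau=\delta D^2$, the last two terms of \eqref{clip} are therefore at
most $C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} and Proposition \ref{var}]
{\it Step 1.} Assume that $N\geq6k$ and put $n=\lfloor N/6\rfloor$, so that $\delta\leq C(\log D)/N$.
Split $\{1,\dots,N\}$ into two parts $I_1,I_2$ of size at least $3n$. For $r=1,2$, build $u_r$ and
$\hat R_r$ by \eqref{band} and \eqref{rhat} from observations outside $I_r$, and let $R_r,\chi_r$ be the
corresponding values of $R,\chi$. Define
\begin{equation}\label{hn}
H_N=\frac1N\sum_{r=1}^2\sum_{i\in I_r}\Big(-\log u_r(X_i)+\int u_r-1-\hat R_r\Big).
\end{equation}
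Since $\int u_r-1=R_r-\int f\log(f/u_r)$,
$$
H_N-H_N^*=\sum_{r=1}^2\frac{|I_r|}N(R_r-\hat R_r)
+\frac1N\sum_{r=1}^2\sum_{i\in I_r}\Big(\log\frac{f(X_i)}{u_r(X_i)}-\int f\log\frac f{u_r}\Big).
$$
Given $u_r$, the terms indexed by $i\in I_r$ are independent and centered. Their variance is at most
$\int f\log^2(f/u_r)\leq\chi_r$, by Lemma \ref{elem}-(iii). Lemmas \ref{key} and \ref{bandl}-(ii) give
$$
\|H_N-H_N^*\|_2\leq C\frac{\delta D}{k^2}+C\sqrt{\frac{\delta D}N}
\leq\frac CN\Big(\frac D{\log D}+\sqrt{D\log D}\Big)\leq C\frac D{N\log D}.
$$
Let $S_N$ be the empirical standard deviation of the $N$ numbers $\log u_r(X_i)$, $i\in I_r$, $r=1,2$.
By the triangle inequality, $(S_N-S_N^*)^2\leq N^{-1}\sum_r\sum_{i\in I_r}\log^2(f/u_r)(X_i)$. The
expectation of this bound is at most $C\delta D\leq CN^{-1}D\log D$.

\vip

{\it Step 2.} If $N<6k$, take $w=\Lambda_1(|\varphi|/\int|\varphi|)$, and let $H_N$ and $S_N$ be the
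empirical mean and standard deviation of the $-\log w(X_i)$. We have $\int w\leq1+D$ and
$f=\psi_w\cdot\E[\xi_1]\leq\sqrt{v_w}\leq w$. Hence $Y=\log(w/f)(X_1)$ is nonnegative and
$\Pr(Y>t)\leq(1+D)e^{-t}$, so that $\|Y\|_2\leq C\log D$. Both $\|H_N-H_N^*\|_2$ and $\|S_N-S_N^*\|_2$
are at most $\|Y\|_2$. This suffices, since $N\leq C\log D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
{\it Step 1.} The integral to be estimated lies in $[-2,2]$. If $N\leq D/\log D$ or $N<3k$, we may
thus take $F_N=0$. Otherwise, put $n=\lfloor N/3\rfloor$, $\delta=L/n$ and $\e=\sqrt{\delta D}$. Then
$\e\leq Ck$, and we must reach the accuracy $C\e/k$.

Apply Section \ref{loc} to the first two blocks of each sample. Let $p_x$ be the polynomial given by
Lemma \ref{lip} for $F_x(t,t')=\Phi(x,t,t')-\Phi(x,u(x),u'(x))$. Define $U$ and $b_{ij}$ as in Lemma
\ref{ustat}, using the third blocks, and set
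$$
F_N=\int\Phi(\cdot,u,u')+[U]_{\e D}\quad\hbox{and}\quad R=\int F_x(f(x),f'(x))\,\mu(\dd x).
$$
The error of $F_N$ is $[U]_{\e D}-R$. The number $y=\int|f-u|$ satisfies
$y^2\leq\chi\int u\leq\chi(1+y)$, whence $y\leq\chi+\sqrt\chi$. The same holds with primes, so
$\|R\|_4\leq C(\e+\e^2)\leq Ck\e$. With $\tau=\e D$ and the event $\bar\Omega=\Omega\cap\Omega'$, the last
two terms of \eqref{clip} are at most $Ck^2\e/D\leq C\e/k$.

\vip

{\it Step 2.} Apply Lemma \ref{coef} in each variable to $p_x$, to $p_x(t,t')-p_x(u,t')$ and to
$p_x(t,t')-p_x(t,u')$. With $Y=(25\zeta\zeta')^k$, we find
$$
|b_{00}|\leq(\ell+\ell')Y,\quad|b_{ij}|\ell^{i-1}(\ell')^j\leq2Y\ \ (i\geq1),\quad
|b_{0j}|(\ell')^{j-1}\leq2Y\ \ (j\geq1).
$$
In particular, Lemma \ref{ustat} applies on $\bar\Omega$. On this event, Lemma \ref{bandl}-(iii) and
independence give
\begin{equation}\label{yy}
\E[Y^2\,|\,w,w']\leq C625^k\quad\hbox{and}\quad
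\E[Y^4\indiq_{\{\zeta\zeta'>1\}}\,|\,w,w']\leq C625^kD^{-4}\leq Ck^{-4}.
\end{equation}
Since $\int w\leq2+2\Theta$, we obtain
$$
\E\Big[\Big(U-\int b_{00}\Big)^2\indiq_{\bar\Omega}\Big]\leq C\delta k^2625^k(1+\e^2)
\leq C\delta k^4D^{1/3}\leq C\e^2/k^2.
$$

{\it Step 3.} Put $\rho=s+|f-w|$, which depends only on the first block. Then $\ell\leq2\zeta\rho$ and
$\rho\leq\sqrt\theta\,(2\sqrt w+\sqrt f)$. Hence $\int\rho\leq C(\sqrt\Theta+\Theta)$ and
$\|\int\rho\|_2\leq Ck\e$. Where $\zeta=\zeta'=1$, Lemmas \ref{lip} and \ref{bandl}-(i) give
$$
|b_{00}-F_x(f,f')|\leq\frac Ck\big(\sqrt{f\theta}+\sqrt{f'\theta'}\big)+\frac C{k^2}(\rho+\rho').
$$
Elsewhere, the left-hand side is at most $(\ell+\ell')Y+\zeta\ell+\zeta'\ell'\leq4(\rho+\rho')Y^2$. We
integrate, and use $\int\sqrt{f\theta}\leq\sqrt\Theta$, Minkowski's inequality given $w,w'$, and
\eqref{yy}. This yields
$$
\Big\|\Big(\int b_{00}-R\Big)\indiq_{\bar\Omega}\Big\|_2
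\leq C\frac\e k+\frac C{k^2}\Big\|\int(\rho+\rho')\Big\|_2\leq C\frac\e k.
$$
The theorem now follows from \eqref{clip}.
\end{proof}

\section{Lower bound and approximate models}\label{comp}

We will use that a law $p$ on $m\geq2$ points satisfies $\sum_jp_j\log^2p_j\leq C\log^2m$. This holds
because the points with $p_j<e^{-t}$ have total mass at most $me^{-t}$.

\begin{proof}[Proof of Proposition \ref{low}]
Put $n_0=m/\log m$. By \cite[Theorem 1]{wy}, any estimator of the entropy of a law $p$ on
$\{1,\dots,m\}$, based on $\lfloor2n_0\rfloor$ observations $J_1,J_2,\dots$, has $L^2$ error at least $c$
for some $p$. By Jensen's inequality, this includes randomized estimators.

Let $g_0,\dots,g_m\in V$ be mutually singular densities, let $a=n_0/N\leq1$, and consider
$f=(1-a)g_0+a\sum_{j=1}^mp_jg_j$. A sample from $f$ is obtained as follows. Mark each index with
probability $a$, draw the $r$-th marked observation from $g_{J_r}$, and draw the others from $g_0$.
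For $m$ large, the number $N_1$ of marks lies in $[n_0/2,2n_0]$ with probability at least $1/2$. We run
the simulation conditionally on this event.

We have $NH_N^*=B-\sum_{r\leq N_1}\log p_{J_r}$, where $B$ is computed from the simulated sample without
knowing $p$. If $t=\sup_f\|\hat H-H_N^*\|_2$, then $(N\hat H-B)/N_1$ estimates the entropy of $p$ with an
$L^2$ error at most $2\sqrt2Nt/n_0+C(\log m)/\sqrt{n_0}$. The last term tends to $0$ as $m\to\infty$,
so that $t\geq cn_0/N$ for $m$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{app}]
Let $\eta\leq1$ be the infimum in the statement. It is attained in the ball $\{g\in V:\int|g|\leq2\}$,
which has a $1/N$-net of cardinality at most $(5N)^D$. Replace each point of the net by a probability
density $h$ closest to it in $L^1(\mu)$, up to $1/N$, and then $h$ by $(1-1/N)h+\nu/N$. The resulting
family $\mathcal G$ does not depend on $f$, and contains a density $g\geq\nu/N$ with
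$\int|f-g|\leq2\eta+5/N$.

Let $\bar g$ be the average of the densities $h^{\otimes N}$, $h\in\mathcal G$, and put
$\tilde H_N=-N^{-1}\log\bar g(X_1,\dots,X_N)$. The variable $Y=N(\tilde H_N-H_N^*)$ satisfies
$\E[e^{-Y}]\leq1$, whence $\E[Y_-]\leq1$. Thus
$$
\|Y\|_1\leq2+\E[Y]\leq2+D\log(5N)+N\int f\log(f/g).
$$
Next, $f\log(f/g)-f+g\leq|f-g|+(f-g)_+\log(Nf/\nu)$. Where $f/\nu\leq N^{2/a}$, the last logarithm is at
most $C_a\log N$. Elsewhere, it is at most $C_a(f/\nu)^{a/2}\leq C_aN^{-1}(f/\nu)^a$. Therefore
$\int f\log(f/g)\leq C_{a,A}(\eta+1/N)\log N$.
\end{proof}

\section{Corollaries and examples}\label{cc}

\subsection{Corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
Point (i) follows from Theorem \ref{th1}. In (ii), Lyapunov's theorem gives
$\sqrt N(H_N^*-H(f))/\sigma(f)\to\cN(0,1)$, and the weak law of large numbers for uniformly integrable
arrays gives $S_N^*/\sigma(f)\to1$. The assumption on $D$ implies $D/\log D=o(\sqrt N)$ and
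$D\log D=o(N)$, so we conclude by Theorem \ref{th1} and Proposition \ref{var}. In (iii), each marginal
belongs to a known linear image of $V$. It suffices to apply Theorem \ref{th1} to $f_1$, $f_2$ and $f$,
and to combine the three oracles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
For $\eta\in(0,1)$, let $r=\eta^{-1/q}$ and $h=(\eta r^{-d})^{1/\beta}$. Then $(r/h)^d=\eta^{1-1/\kappa}$.

\vip

For (i), take $\eta=N^{-\kappa}$. Let $V$ consist of the piecewise polynomials of degree less than $\beta$
on a grid of $[-r,r]^d$ with mesh of order $h$. By Taylor's formula and Markov's inequality, any
$f\in\cF$ is within $C(r^dh^\beta+r^{-q})\leq C\eta$ of $V$ in $L^1$. Moreover,
$\dim V\leq C\eta^{1-1/\kappa}=CN\eta$. We apply Proposition \ref{app}, with $\nu$ proportional to
$(1+|x|)^{-d-1}$ and $a=\min\{1,q/(d+1)\}$.

\vip

For (ii), we match moments as in \cite{lns}. Take $\eta=N^{-\kappa-\e}$ and a smooth density $g$
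supported in the unit ball. Let $g_j^\pm$, $j=1,\dots,m$, be translates of $h^{-d}g(\cdot/h)$ with
disjoint supports in $\{2\leq|x|\leq r\}$, where $m$ is of order $(r/h)^d$. For $t\in[-1,1]^m$, put
$$
f_t=(1-\eta)g+\frac\eta{2m}\sum_{j=1}^m\big((1+t_j)g_j^++(1-t_j)g_j^-\big).
$$
As $\eta/(mh^d)\leq Ch^\beta$ and $\eta r^q=1$, we have $f_t\in\cF$ if $A$ is large enough. Also,
$H(f_t)=H(f_0)-\eta m^{-1}\sum_jG(t_j)$, where $2G(t)=(1+t)\log(1+t)+(1-t)\log(1-t)$.

Since $N\eta/m\leq CN^{-\e/\kappa}$, we can fix an integer $K$ with $m(N\eta/m)^{K+1}\to0$. With
probability tending to $1$, uniformly in $t$, no pair of bumps then receives more than $K$
observations. On this event, the likelihood is a polynomial of degree at most $K$ in each $t_j$.
As $G$ is not a polynomial, the Hahn-Banach theorem provides two laws on $[-1,1]$ with the same first
$K$ moments and different integrals of $G$. Draw the $t_j$ independently from one or the other. The
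two resulting laws of the sample are at total variation distance $o(1)$, while by the law of large
numbers, $(H(f_t)-H(f_0))/\eta$ has two different limits in probability. This proves (ii).
\end{proof}

\subsection{Examples}

{\bf (a)} Let $J$ be the hidden label of $X_1$, and let $Y=\log(g_J/f)(X_1)$. Then $Y\leq\log(1/p_J)$ and
$\E[e^{-Y}]\leq1$, so that $\|Y\|_2\leq C\log D$. For Gaussian components, $\Var\log g_J(X_1)=d/2$.
Hence $\sigma^2(f)\leq C(d+\log^2D)$, and Corollary \ref{c1}-(i) applies.

\vip

\noindent{\bf (b)} For a fixed degree, a fixed proportion of the $B$-splines have disjoint supports.

\vip

\noindent{\bf (c)} With respect to the uniform law, the law attached to $z$ has density
$1+(-1)^{z\cdot x}$. By orthogonality of the characters, the average over $z\neq0$ of the laws of the
sample is at $\chi^2$ divergence $(2^N-1)/(2^D-1)$ from the uniform one. If $N\leq D-2$, the total
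variation distance is thus at most $1/4$, whereas the entropies differ by $\log2>2/3$.

\end{document}
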